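\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,bm,amsthm,amssymb,shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MZV}{\mathsf{MZV}}
\newcommand{\MTGF}{\mathsf{MTGF}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ish}{\mathbin{\widetilde{\shuffle}}}

\begin{document}

\title{Bouillot's conjecture for multitangent functions of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose proved Bouillot's conjecture that the multitangent functions span the same space as the products of multiple zeta values and monotangent functions. In this paper, we determine the corresponding space at every level $N$, where the series are twisted by $N$-th roots of unity. For periodic functions, we prove the analogue of the conjecture in a sharper form that respects the order of the poles, and for $N\geq2$ we prove it over $\mathbb{Z}$. For functions whose multiplier has composite order, we prove it depth by depth. If the multiplier has prime order $p$, the analogue is false, but it fails only for simple poles, and $\log p$ is the only obstruction.
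\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq1$ and let $\mu_N$ be the group of $N$-th roots of unity. An \emph{index} of level $N$ is a sequence $\bm{k}=((k_1;\eta_1),\dots,(k_d;\eta_d))$ with $k_i\in\mathbb{Z}_{\geq1}$ and $\eta_i\in\mu_N$. We call the $k_i$ its \emph{exponents}, $k_1+\dots+k_d$ its \emph{weight}, $d$ its \emph{depth}, and $\eta_1\cdots\eta_d$ its \emph{color}. The components $(k;1)$ and $(k;-1)$ are abbreviated to $k$ and $\bar{k}$. An index is \emph{admissible} if it does not end with $(1;1)$, and then the cyclotomic multiple zeta value
\[
\zeta(\bm{k})=\lim_{M\to\infty}\sum_{0<n_1<\dots<n_d<M}\frac{\eta_1^{n_1}\cdots\eta_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}}\qquad(\zeta(\emptyset)=1)
\]
exists. Let $\MZV^N_{w,r}$ be the $\mathbb{Q}$-span of these values of weight $w$ and depth at most $r$. It is zero if $w<0$ or $r<0$, and we omit $r$ when the depth is unrestricted. Our aim is to describe, in terms of these spaces, the span of the multitangent functions of level $N$.

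\subsection{Multitangent functions of level one}

For $k_1,k_d\geq2$, Bouillot \cite{Bo} studied the functions
\[
\Psi_{k_1,\dots,k_d}(z)=\sum_{-\infty<n_1<\dots<n_d<\infty}\frac{1}{(z+n_1)^{k_1}\cdots(z+n_d)^{k_d}}.
\]
He expanded them in the monotangent functions $\Psi_s$ with multiple zeta values as coefficients, and conjectured that conversely every product $\zeta(\bm{k})\Psi_s$ is a rational combination of them. Hirose settled this by means of the symmetric multiple zeta polynomials
\[
\zeta^S_{\shuffle}(l_1,\dots,l_r;T)=\sum_{i=0}^{r}(-1)^{l_{i+1}+\dots+l_r}\zeta_{\shuffle}(l_1,\dots,l_i;0)\,\zeta_{\shuffle}(l_r,\dots,l_{i+1};T),
\]
where $\zeta_{\shuffle}(\bm{l};T)$ is the shuffle regularized polynomial of \cite{IKZ}.

\begin{thm}[Hirose, \cite{Hi}]\label{thm:Hirose}
\leavevmode
\begin{description}
\item[(i)] Let $k_1,k_d\geq2$, and define $\bm{l}=(l_1,\dots,l_r)$ by the equality of words
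\[
x^{k_1-1}yx^{k_2-1}\cdots yx^{k_d-1}=xy^{l_1-1}\cdots xy^{l_r-1}x.
\]
If $\zeta^S_{\shuffle}(\bm{l};T)=\sum_nc_nT^n$, then $\Psi_{k_1,\dots,k_d}=(-1)^{k_1+\dots+k_d}\sum_nn!\,c_n\Psi_{n+2}$.
\item[(ii)] The $\mathbb{Q}$-span of the functions $\Psi_{k_1,\dots,k_d}$ of weight $w$ is $\bigoplus_{s=2}^{w}\MZV^1_{w-s}\Psi_s$.
\end{description}
\end{thm}

Hirose deduces (ii) from (i) and Yasuda's theorem \cite{Ya} that the numbers $\zeta^S_{\shuffle}(\bm{l};0)$ span all multiple zeta values. Kina \cite{Ki} has given another proof of Yasuda's theorem, and Seki has refined it as follows.

\begin{thm}[{Seki, \cite[Theorem C]{Se}}]\label{thm:Seki}
The space $\MZV^1_w$ is spanned by those of the numbers
\[
\zeta(2)^a\quad\text{and}\quad\zeta(2)^a\zeta^S_{\shuffle}(l_1,\dots,l_r,2,1;0)\qquad(a,r\geq0,\ l_i\in\{2,3\})
\]
which have weight $w$.
\end{thm}

\subsection{Multitangent functions of level $N$}

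For a non-empty index $\bm{k}$ which neither begins nor ends with $(1;1)$, put
\[
\Psi_{\bm{k}}(z)=\lim_{M,M'\to\infty}\ \sum_{-M'<n_1<\dots<n_d<M}\frac{\eta_1^{n_1}\cdots\eta_d^{n_d}}{(z+n_1)^{k_1}\cdots(z+n_d)^{k_d}}\qquad(z\in\mathbb{C}\setminus\mathbb{Z}).
\]
If $\bm{k}$ has color $\eta$, then $\Psi_{\bm{k}}(z+1)=\eta^{-1}\Psi_{\bm{k}}(z)$. We write $\Psi_s^{\eta}$ for the monotangent function $\Psi_{(s;\eta)}$. It is defined for $s\geq2$ if $\eta=1$, and for $s\geq1$ otherwise. Sums over $s$ are understood to run over this range.

\begin{thm}\label{thm:red}
The limit $\Psi_{\bm{k}}$ exists. If $\bm{k}$ has weight $w$, depth $d$ and color $\eta$, then
\[
\Psi_{\bm{k}}=\sum_{s\leq\max_ik_i}c_s\Psi_s^{\eta},
\]
where $c_s$ is a $\mathbb{Z}$-linear combination of cyclotomic multiple zeta values of level $N$, weight $w-s$ and depth at most $d-1$.
\end{thm}

This is Bouillot's reduction theorem \cite{Bo} when $N=1$. A version of level $N$, with congruence conditions and all $k_i\geq2$, is given by Kanno \cite{Ka}; see also Umezawa \cite{Um} for the related parity theorem for multiple polylogarithms. We claim no novelty for Theorem \ref{thm:red}, but we include a proof because we need conditionally convergent series and a formula for $c_s$.

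Let $\MTGF^{N,\eta}_{w,d}$ be the $\mathbb{Q}$-span of the $\Psi_{\bm{k}}$ of level $N$, color $\eta$, weight $w$ and depth at most $d$, where again $d$ may be omitted. Theorem \ref{thm:red} gives
\begin{equation}\label{eq:incl}
\MTGF^{N,\eta}_{w,d}\subset\bigoplus_s\MZV^N_{w-s,d-1}\Psi_s^{\eta}.
\end{equation}
The analogue of Bouillot's conjecture asks for equality when the depth is unrestricted. Anzawa \cite{An} extended Yasuda's theorem to level $N$. However, the proof of Theorem \ref{thm:Hirose} (i) rests on the automorphism $t\mapsto1-t$ of $\mathbb{P}^1\setminus\{0,1,\infty\}$, which has no counterpart for general $N$, so other arguments are needed.

\subsection{Main results}

Our first result treats the periodic functions. It says that a pole of order $s$ never requires exponents larger than $s$, with one exception.

\begin{thm}\label{thm:periodic}
Let $N\geq1$ and $w,s\geq2$ with $(N,s)\neq(1,2)$. The $\mathbb{Q}$-span of the multitangent functions of level $N$, color $1$ and weight $w$ whose exponents are all at most $s$ equals
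\[
\bigoplus_{j=2}^{s}\MZV^N_{w-j}\Psi_j.
\]
If $N\geq2$, the same holds with all $\mathbb{Q}$-spans replaced by $\mathbb{Z}$-spans, and the indices with $k_2=\dots=k_d=1$ suffice.
\end{thm}

Theorem \ref{thm:Hirose} (ii) is the case where $N=1$ and $s$ is large. Both restrictions on $N$ are necessary. At level one, the only function of weight $5$ with exponents at most $2$ is $\Psi_{2,1,2}=0$, and the only functions of weight $4$ are $\Psi_4$ and $\Psi_{2,2}=2\zeta(2)\Psi_2$.

For $N=1$, we deduce Theorem \ref{thm:periodic} from Theorem \ref{thm:Hirose} (i), Theorem \ref{thm:Seki} and Brown's theorem \cite{Br}. These three results are not used elsewhere in the paper. For $N\geq2$, the key is the following statement, which Li \cite{Li} proved with rational coefficients for $N=2,3,4$ using motivic bases.

\begin{thm}\label{thm:unit}
Let $N\geq2$. Every cyclotomic multiple zeta value of level $N$ is a $\mathbb{Z}$-linear combination of those of the same level and weight whose exponents are all $1$.
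\end{thm}

Our second result treats all the remaining colors. Consider the space of residues
\[
\RR^{N,\eta}_{w,r}=\bigl\{\operatorname{Res}_{z=0}f\bigm|f\in\MTGF^{N,\eta}_{w+1,r+1}\bigr\}\subset\MZV^N_{w,r}.
\]

\begin{thm}\label{thm:twisted}
Let $\eta\in\mu_N$ have order $m>1$. For all $w,d\geq1$,
\begin{equation}\label{eq:twisted}
\MTGF^{N,\eta}_{w,d}=\RR^{N,\eta}_{w-1,d-1}\Psi_1^{\eta}\oplus\bigoplus_{s=2}^{w}\MZV^N_{w-s,d-1}\Psi_s^{\eta}.
\end{equation}
\begin{description}
\item[(i)] If $m$ is composite, then $\RR^{N,\eta}_{w,r}=\MZV^N_{w,r}$ for all $w,r\geq0$. Thus \eqref{eq:incl} is an equality in every weight and depth.
\item[(ii)] If $m=p$ is prime, then $\RR^{N,\eta}_{w,r}$ depends on $\eta$ only through $p$. These spaces satisfy $\RR^{N,\eta}_{w,r}\RR^{N,\eta}_{w',r'}\subset\RR^{N,\eta}_{w+w',r+r'}$, and
\[
\MZV^N_{w,r}=\sum_{j\geq0}\RR^{N,\eta}_{w-j,r-j}(\log p)^j,\qquad\log p\notin\RR^{N,\eta}_{1,1}.
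\]
\end{description}
\end{thm}

Theorems \ref{thm:periodic} and \ref{thm:twisted} together decide the analogue of Bouillot's conjecture in all cases.

\begin{cor}
Let $N\geq1$ and $\eta\in\mu_N$. Then $\MZV^N_{w-s}\Psi_s^{\eta}\subset\MTGF^{N,\eta}_w$ for all $w\geq s\geq2$. The equality
\[
\MTGF^{N,\eta}_w=\bigoplus_s\MZV^N_{w-s}\Psi_s^{\eta}
\]
holds for all $w$ if and only if the order of $\eta$ is not a prime number.
\end{cor}

\begin{example}
The identities
\begin{align*}
\zeta(2)\Psi_2&=2\Psi_{\bar2,1,\bar1}-2\Psi_{2,\bar1,\bar1},\\
2\log2\cdot\Psi_{\bar2}&=\Psi_{\bar1,2}-\Psi_{2,\bar1},\\
\log2\cdot\Psi_{(1;i)}&=\Psi_{(1;-1),(1;-i)}-\Psi_{(1;-i),(1;-1)}
\end{align*}
illustrate the colors $1$, $-1$ and $i$. In contrast, $\log2\cdot\Psi_{\bar1}$ is not a rational combination of multitangent functions of weight $2$ of any level.
\end{example}

As an application of Theorem \ref{thm:twisted}, we also get a depth bound for periodic functions which does not depend on the weight.

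\begin{thm}\label{thm:depth}
Let $N\geq2$ and $s\geq2$, and assume that $s\geq3$ or that $N$ is composite. Then $\MZV^N_{w,r}\Psi_s\subset\MTGF^{N,1}_{w+s,r+2}$ for all $w,r\geq0$.
\end{thm}

\section{Proof of the main results}

From now on we drop the superscript $N$.

\subsection{Proof of Theorem \ref{thm:red}}

Let $\hh=\mathbb{Q}\langle x,y_c\mid c\in\mu_N\rangle$. The weight of a word is its length, and its depth is the number of its letters other than $x$. Let $\hh_{w,r}$ be the span of the words of weight $w$ and depth at most $r$. By a \emph{character} we mean a $\mathbb{Q}$-algebra homomorphism $(\hh,\shuffle)\to\mathbb{C}[T]$. The characters form a group under
\[
(f\star g)(u)=\sum_{u=u_1u_2}f(u_1)g(u_2),
\]
and $f^{-1}(\alpha_1\cdots\alpha_n)=(-1)^nf(\alpha_n\cdots\alpha_1)$ for letters $\alpha_i$. For distinct letters $\alpha,\beta$, the words which neither begin with $\alpha$ nor end with $\beta$ span a shuffle subalgebra $\hh^{\alpha,\beta}$. As usual in shuffle regularization, $\hh$ is a polynomial ring over it:
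\begin{equation}\label{eq:poly}
\hh=\hh^{\alpha,\beta}[\alpha,\beta].
\end{equation}
This decomposition is homogeneous for weight and depth.

For $b\in\mu_N$, let $I_b$ be the character with $I_b(x)=I_b(y_b)=0$ which is given on $\hh^{x,y_b}$ by iterated integration along the segment from $0$ to $b$, where $x=dt/t$ and $y_c=dt/(c-t)$. If $\tau_\xi$ denotes the substitution $y_c\mapsto y_{\xi c}$, then
\begin{equation}\label{eq:rot}
I_{\xi b}\circ\tau_\xi=I_b\qquad(\xi\in\mu_N).
\end{equation}
Hence, for $\bm{k}=((k_1;a_2/a_1),\dots,(k_r;a_{r+1}/a_r))$ with $a_{r+1}=b$, the number
\begin{equation}\label{eq:int}
\zeta_{\shuffle}(\bm{k})=I_b(y_{a_1}x^{k_1-1}\cdots y_{a_r}x^{k_r-1})
\end{equation}
depends only on $\bm{k}$. It equals $\zeta(\bm{k})$ if $\bm{k}$ is admissible. By \eqref{eq:poly}, $I_b(\hh_{w,r})=\MZV_{w,r}$.

For admissible $\bm{k}$, let $H_{\bm{k}}(z)$ be the series defining $\zeta(\bm{k})$ with each $n_i^{k_i}$ replaced by $(z+n_i)^{k_i}$. We put $H_\emptyset=1$.

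\begin{lem}\label{lem:H}
Let $\bm{k}$ be admissible and non-empty. The series $H_{\bm{k}}(z)$ converges uniformly on each set $\{|\operatorname{Re}z|\leq C,\ \operatorname{dist}(z,\mathbb{Z}_{<0})\geq1/C\}$, and tends to $0$ there as $|\operatorname{Im}z|\to\infty$. In the notation of \eqref{eq:int},
\[
H_{\bm{k}}(z)=\sum_{n\geq0}I_b(x^ny_{a_1}x^{k_1-1}\cdots y_{a_r}x^{k_r-1})z^n\qquad(|z|<1),
\]
and the coefficients are $\mathbb{Z}$-linear combinations of cyclotomic multiple zeta values.
\end{lem}

\begin{proof}
On such a set, $1/|z+n|=O(1/n)$ uniformly for $n\geq1$. Write the series as $\sum_n\eta_r^nh_n(z)$ by collecting the terms with $n_r=n$. Then, uniformly,
\[
h_n=O(n^{-k_r}\log^r(2n)),\qquad h_{n+1}-h_n=O(n^{-2}\log^r(2n)).
\]
This gives uniform convergence, directly if $k_r\geq2$ and by partial summation if $\eta_r\neq1$. Each partial sum tends to $0$ at infinity, and hence so does $H_{\bm{k}}$.

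Let $\bm{k}+\bm{e}_i$ be obtained by raising the $i$-th exponent by one, and let $J_n(\bm{k})$ be the claimed coefficient of $z^n$. Since $I_b(x\shuffle u)=0$ for all $u$, we have
\[
(n+1)J_{n+1}(\bm{k})=-\sum_ik_iJ_n(\bm{k}+\bm{e}_i).
\]
The Taylor coefficients satisfy the same recursion, because $H_{\bm{k}}'=-\sum_ik_iH_{\bm{k}+\bm{e}_i}$, and $H_{\bm{k}}(0)=J_0(\bm{k})$. Integrality follows from the binomial expansion of $(z+n_i)^{-k_i}$.
\end{proof}

Let $E$ be the character with $E(x^n)=T^n/n!$ which vanishes on all other words, and put
\[
Z_\eta=I_1^{-1}\star E\star I_\eta.
\]
To a non-empty index $\bm{k}$ we attach the word
\[
W(\bm{k})=x^{k_1-1}y_{a_1}x^{k_2-1}\cdots y_{a_{d-1}}x^{k_d-1},\qquad a_i=\eta_1\cdots\eta_i.
\]
Let $\rho_\eta$ be the $\mathbb{C}$-linear map $T^n\mapsto n!\,\Psi^{\eta}_{n+1}$. For $\eta=1$ it is defined only on polynomials without constant term, such as $Z_1(u)$ for a non-empty word $u$. The next formula plays the role of Theorem \ref{thm:Hirose} (i). Writing the coefficients as sums over factorizations of a word is Hirose's idea \cite{Hi}.

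\begin{prop}\label{prop:formula}
For a multitangent function $\Psi_{\bm{k}}$ of color $\eta$, we have
\[
\Psi_{\bm{k}}=\rho_\eta\bigl(Z_\eta(W(\bm{k}))\bigr).
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:formula} and Theorem \ref{thm:red}]
For $0\leq j\leq d$, put
\begin{align*}
A_j(z)&=(-1)^{k_1+\dots+k_j}H_{(k_j;\eta_j^{-1}),\dots,(k_1;\eta_1^{-1})}(-z),\\
B_j(z)&=H_{(k_{j+1};\eta_{j+1}),\dots,(k_d;\eta_d)}(z).
\end{align*}
We split the truncated sum according to the signs of the $n_i$, as in Bouillot's trifactorization \cite{Bo}. By Lemma \ref{lem:H}, the limit exists and
\begin{equation}\label{eq:tri}
\Psi_{\bm{k}}(z)=\sum_{j=0}^{d}A_j(z)B_j(z)+\sum_{j=1}^{d}A_{j-1}(z)z^{-k_j}B_j(z).
\end{equation}
Thus $\Psi_{\bm{k}}$ lies in the space $\mathcal{F}_\eta$ of meromorphic functions $f$ with poles only in $\mathbb{Z}$ such that $f(z+1)=\eta^{-1}f(z)$ and $f(z)\to0$ uniformly as $|\operatorname{Im}z|\to\infty$. By Liouville's theorem, an element of $\mathcal{F}_\eta$ is determined by its principal part at $0$. The principal part of $\Psi_s^{\eta}$ is $z^{-s}$.

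For $1\leq j\leq d$, Lemma \ref{lem:H} gives
\begin{align*}
A_{j-1}(z)&=\sum_{n\geq0}I_1^{-1}(x^{k_1-1}y_{a_1}\cdots x^{k_{j-1}-1}y_{a_{j-1}}x^n)z^n,\\
B_j(z)&=\sum_{n\geq0}I_\eta(x^ny_{a_j}x^{k_{j+1}-1}\cdots y_{a_{d-1}}x^{k_d-1})z^n.
\end{align*}
Hence, for $s\geq1$, the coefficient of $z^{-s}$ in \eqref{eq:tri} is
\[
c_s=\sum_{W(\bm{k})=ux^{s-1}v}I_1^{-1}(u)I_\eta(v),
\]
which is the coefficient of $T^{s-1}/(s-1)!$ in $Z_\eta(W(\bm{k}))$. This proves the proposition. It also shows that $c_s=0$ for $s>\max_ik_i$. Each $c_s$ is a sum of products of Taylor coefficients of $A_{j-1}$ and $B_j$, so the remaining assertion follows from Lemma \ref{lem:H} and the shuffle product.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unit}}

We write $I(a_0;a_1,\dots,a_n;a_{n+1})$ for the iterated integral of $dt/(t-a_1),\dots,dt/(t-a_n)$ along the segment from $a_0$ to $a_{n+1}$. Let $\mathsf{U}_n$ be the $\mathbb{Z}$-span of the numbers $I(0;c_1,\dots,c_n;1)$ with $c_i\in\mu_N$ and $c_n\neq1$, and let $\mathsf{U}_0=\mathbb{Z}$. Up to sign, these generators are the values of weight $n$ whose exponents are all $1$. The shuffle product gives $\mathsf{U}_n\mathsf{U}_{n'}\subset\mathsf{U}_{n+n'}$.

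\begin{lem}\label{lem:one}
If $N\geq2$, every multiple zeta value of level one and weight $n$ lies in $\mathsf{U}_n$.
\end{lem}

\begin{proof}
Let $n>0$ and choose $\xi\in\mu_N\setminus\{1\}$. By an affine change of variable, the value equals $\pm I(\xi;c_1,\dots,c_n;1)$ with $c_i\in\{\xi,1\}$, $c_1=1$ and $c_n=\xi$. The forms have poles only at $\xi$, $1$ and $\infty$, so we may deform the path into the broken line through $0$. Composing and reversing paths, we get
\[
I(\xi;c_1,\dots,c_n;1)=\sum_{j=0}^{n}(-1)^jI(0;c_j/\xi,\dots,c_1/\xi;1)\,I(0;c_{j+1},\dots,c_n;1).
\]
Since $c_1/\xi\neq1$ and $c_n\neq1$, each term converges and lies in $\mathsf{U}_j\mathsf{U}_{n-j}$.
\end{proof}

We now remove the form $dt/t$ by letting the point $0$ move. This is an instance of the fibration method for hyperlogarithms (see \cite{Pa}), which also underlies the confluence relations of Hirose and Sato \cite{HS}.

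\begin{proof}[Proof of Theorem \ref{thm:unit}]
Call $\bm{a}=(a_1,\dots,a_n)\in(\mu_N\cup\{0\})^n$ \emph{convergent} if it neither begins with $0$ nor ends with $1$. For such $\bm{a}$ and $0\leq t<1$, put
\[
F_{\bm{a}}(t)=I(t;a_1(t),\dots,a_n(t);1),
\]
where $a_i(t)=t$ if $a_i=0$, and $a_i(t)=a_i$ otherwise. We have to show that $F_{\bm{a}}(0)\in\mathsf{U}_n$.

Rescale $[t,1]$ to $[0,1]$ with coordinate $u$. The forms with $a_i=0$ and $a_i=1$ become $du/u$ and $du/(u-1)$, and every other form becomes $O(1-t)\,du$. Therefore
\begin{equation}\label{eq:limit}
\lim_{t\to1}F_{\bm{a}}(t)=
\begin{cases}
I(0;\bm{a};1)&\text{if all }a_i\in\{0,1\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Put $a_0=0$ and $a_{n+1}=1$. The differential formula for iterated integrals (\cite[Theorem 2.1]{Go}, \cite[Lemma 3.3.30]{Pa}) reads
\begin{equation}\label{eq:diff}
F_{\bm{a}}'(t)=\sum_{i=1}^{n}\bigl(g(a_i,a_{i+1})-g(a_{i-1},a_i)\bigr)F_{(a_1,\dots,\widehat{a_i},\dots,a_n)}(t),
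\end{equation}
where $g(0,c)=g(c,0)=1/(t-c)$ for $c\in\mu_N$, and $g=0$ on all other pairs. If omitting $a_i$ destroys convergence, then $a_{i-1}=a_{i+1}$, so that term has coefficient zero and is left out.

We claim that
\begin{equation}\label{eq:fib}
F_{\bm{a}}(t)=\sum_{j=0}^{n}\ \sum_{\bm{c}\in\mu_N^j\ \mathrm{convergent}}\alpha_{\bm{c}}F_{\bm{c}}(t),
\end{equation}
where $\alpha_{\bm{c}}$ is a $\mathbb{Z}$-linear combination of multiple zeta values of level one and weight $n-j$. This is clear for $n=0$. For $n>0$, \eqref{eq:diff} and induction give
\[
F'_{\bm{a}}(t)=\sum_{c\in\mu_N}\sum_{\bm{c}}\beta_{c,\bm{c}}\frac{F_{\bm{c}}(t)}{t-c},
\]
where $\beta_{c,\bm{c}}$ is a combination of the same kind, of weight $n-1-j$ for $\bm{c}\in\mu_N^j$. Unless $c=1$ and $\bm{c}=\emptyset$, the sequence $(c,\bm{c})$ is convergent, and $F_{\bm{c}}(t)/(t-c)$ has the primitive $-F_{(c,\bm{c})}(t)$, which tends to $0$ as $t\to1$. The remaining term has the unbounded primitive $\log(1-t)$. Since $F_{\bm{a}}$ is bounded by \eqref{eq:limit}, we get $\beta_{1,\emptyset}=0$. The constant of integration is then the limit \eqref{eq:limit}, and the claim follows.

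Setting $t=0$ in \eqref{eq:fib} and using Lemma \ref{lem:one}, we obtain $F_{\bm{a}}(0)\in\mathsf{U}_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:periodic}}

Let $\zeta_*$ be the extension of $\zeta$ to all indices which respects the harmonic product $*$ and satisfies $\zeta_*(1)=0$. It sends an index of weight $w$ and depth $r$ into $\MZV_{w,r}$. The regularization theorem (\cite{IKZ} for $N=1$, and \cite{AK,Ra} in general) gives, for admissible $\bm{k}$,
\begin{equation}\label{eq:reg}
\zeta_{\shuffle}(\bm{k},\{1\}^n)=\sum_{j=0}^{n}\gamma_j\,\zeta_*(\bm{k},\{1\}^{n-j}),\qquad
\sum_{j\geq0}\gamma_jt^j=\exp\Bigl(\sum_{i\geq2}\frac{(-1)^i}{i}\zeta(i)t^i\Bigr).
\end{equation}
Note that $\gamma_0=1$, $\gamma_1=0$, and $\gamma_j\in\MZV_{j,j-1}$ for $j\geq2$.

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
One inclusion is Theorem \ref{thm:red}. For the other, let $2\leq j\leq s$, and let $\bm{l}$ be an admissible index of weight $w-j$ and color $\xi$ whose exponents are all less than $j$. For the index $((j;\xi^{-1}),\bm{l})$, the only term of \eqref{eq:tri} that can have a pole of order $j$ is $z^{-j}H_{\bm{l}}(z)$. Hence
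\begin{equation}\label{eq:lead}
\Psi_{(j;\xi^{-1}),\bm{l}}=\zeta(\bm{l})\Psi_j+\sum_{i=2}^{j-1}c_i\Psi_i,
\end{equation}
where $c_i$ is a $\mathbb{Z}$-linear combination of values of weight $w-i$.

If $N\geq2$, we let $\bm{l}$ run over the indices whose exponents are all $1$. Then Theorem \ref{thm:unit}, \eqref{eq:lead} and induction on $j$ prove all the assertions.

Let $N=1$ and $s\geq3$. By Brown's theorem \cite{Br}, the values with exponents in $\{2,3\}$ span $\MZV_n$. By duality, so do those with exponents in $\{1,2\}$. Thus \eqref{eq:lead} provides the induction step for every $j\geq3$. It remains to obtain $\MZV_{w-2}\Psi_2$ from exponents at most $3$.

Let $V_n$ be the span of the numbers $\zeta^S_{\shuffle}(\bm{l};0)$, where $\bm{l}$ has weight $n$ and at most one component equal to $1$. For such $\bm{l}$, \eqref{eq:reg} shows that $\zeta^S_{\shuffle}(\bm{l};0)$ equals
\[
\zeta^S_*(\bm{l})=\sum_{i=0}^{r}(-1)^{l_{i+1}+\dots+l_r}\zeta_*(l_1,\dots,l_i)\zeta_*(l_r,\dots,l_{i+1}).
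\]
The map $\zeta^S_*$ respects $*$, being the convolution of two maps that do. Hence $2\zeta(2)\zeta^S_*(\bm{l})=\zeta^S_*((2)*\bm{l})$. Every index in $(2)*\bm{l}$ again has at most one component equal to $1$, so $\zeta(2)V_n\subset V_{n+2}$. (Yasuda \cite{Ya} absorbs $\zeta(2)$ by a similar use of the harmonic product.) Since $V_0=\mathbb{Q}$, Theorem \ref{thm:Seki} gives $V_n=\MZV_n$.

Take such an $\bm{l}$ of weight $w-2$, and let $(k_1,\dots,k_d)$ correspond to it as in Theorem \ref{thm:Hirose} (i). The word $xy^{l_1-1}\cdots xy^{l_r-1}x$ does not contain $xxx$, so all $k_i\leq3$, and
\[
\Psi_{k_1,\dots,k_d}=(-1)^w\zeta^S_{\shuffle}(\bm{l};0)\Psi_2+c\,\Psi_3
\]
for some $c$. Now $\Psi_2$ is even, $\Psi_3$ is odd, and $\Psi_{k_1,\dots,k_d}(-z)=(-1)^w\Psi_{k_d,\dots,k_1}(z)$. Therefore
\[
2\zeta^S_{\shuffle}(\bm{l};0)\Psi_2=(-1)^w\Psi_{k_1,\dots,k_d}+\Psi_{k_d,\dots,k_1},
\]
as required.
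\end{proof}

\subsection{Proof of Theorem \ref{thm:twisted}}

Fix $\eta$ of order $m>1$. Put $\hh'=\hh^{y_1,y_\eta}$ and $\hh'_{w,r}=\hh'\cap\hh_{w,r}$, and let $P=I_1^{-1}\star I_\eta$ be the constant term of $Z_\eta$. The map $W$ is a bijection from the indices of the multitangent functions of color $\eta$ onto the words in $\hh'$. Writing $\RR_{w,r}=\RR^{\eta}_{w,r}$ and $\mathsf{B}_{w,r}=Z_\eta(\hh'_{w,r})$, we get from Proposition \ref{prop:formula}
\begin{equation}\label{eq:B}
\MTGF^{\eta}_{w+1,r+1}=\rho_\eta(\mathsf{B}_{w,r}),\qquad\RR_{w,r}=P(\hh'_{w,r}).
\end{equation}
Since $Z_\eta$ and $P$ are characters, $\mathsf{B}_{w,r}\mathsf{B}_{w',r'}\subset\mathsf{B}_{w+w',r+r'}$, and likewise for $\RR$.

We first show that $P$ is surjective if all words are allowed. Let $\ish$ denote the shuffle product of indices in which each component is treated as one letter, and let $\overleftarrow{\bm{l}}$ be the reversal of $\bm{l}$. The following lemma is standard.

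\begin{lem}\label{lem:last}
Let $F$ be a linear form on the span of the indices of weight $w$ and depth $r$ which vanishes on all $\ish$-products of two non-empty indices. Then, for a component $\alpha$,
\[
F(\bm{k},\alpha,\bm{l})=(-1)^{\operatorname{dep}\bm{l}}F(\bm{k}\ish\overleftarrow{\bm{l}},\alpha).
\]
\end{lem}

\begin{proof}
It suffices to prove
\[
(\bm{k},\alpha,\bm{l})=\sum_{\bm{l}=(\bm{l}',\bm{l}'')}(-1)^{\operatorname{dep}\bm{l}'}(\bm{k}\ish\overleftarrow{\bm{l}'},\alpha)\ish\bm{l}''.
\]
This is trivial for $\bm{l}=\emptyset$. Otherwise, the terms on the right whose last component is the displayed $\alpha$ cancel, because $\sum(-1)^{\operatorname{dep}\bm{l}'}\overleftarrow{\bm{l}'}\ish\bm{l}''=0$. The other terms end with the last component of $\bm{l}$, and they add up to the left-hand side by induction on the depth of $\bm{l}$.
\end{proof}

\begin{prop}\label{prop:onto}
For all $w,r\geq0$, we have $P(\hh_{w,r})=\MZV_{w,r}$.
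\end{prop}

\begin{proof}
As in \cite{Ya,An}, we argue modulo products and lower depth, by induction on $w$ and then on $r$. The cases $w=0$ and $r=0$ are trivial. Let $\lambda\colon\MZV_{w,r}\to\mathbb{Q}$ be a linear form which vanishes on $P(\hh_{w,r})$. We have to show that $\lambda=0$. By induction, and since $P$ is a character, $\lambda$ vanishes on $\MZV_{w,r-1}$ and on all products
\[
\MZV_{w_1,r_1}\MZV_{w_2,r_2}\qquad(w_1,w_2>0,\ w_1+w_2=w,\ r_1+r_2\leq r).
\]
For $\bm{k}$ of weight $w$ and depth $r$, put
\[
F(\bm{k})=\lambda(\zeta_{\shuffle}(\bm{k}))=\lambda(\zeta_*(\bm{k})).
\]
The two expressions agree by \eqref{eq:reg}. Since $*$ and $\ish$ agree modulo lower depth, $F$ satisfies the assumption of Lemma \ref{lem:last}.

From $I_\eta=I_1\star P$ we get $\lambda(I_\eta(u))=\lambda(I_1(u))$ for $u\in\hh_{w,r}$. By \eqref{eq:int}, this means that $F(\bm{k})$ is unchanged when $\eta_r$ is multiplied by $\eta$. Lemma \ref{lem:last} moves any component to the last position. Hence
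\begin{equation}\label{eq:inv}
F((k_1;\epsilon_1\eta_1),\dots,(k_r;\epsilon_r\eta_r))=F(\bm{k})\qquad(\epsilon_1,\dots,\epsilon_r\in\mu_m).
\end{equation}

Let $\bm{k}^{(m)}$ be obtained from $\bm{k}$ by replacing each $\eta_i$ by $\eta_i^m$, and put
\[
G(\bm{k})=F(\bm{k}^{(m)})-m^wF(\bm{k}).
\]
We claim that $G=0$. If $\bm{k}^{(m)}$ is admissible, then summing the defining series gives the distribution relation
\[
\sum_{\epsilon_1,\dots,\epsilon_r\in\mu_m}\zeta((k_1;\epsilon_1\eta_1),\dots,(k_r;\epsilon_r\eta_r))=m^{r-w}\zeta(\bm{k}^{(m)}),
\]
so $G(\bm{k})=0$ by \eqref{eq:inv}. Lemma \ref{lem:last} applies to $G$ too, and thus $G(\bm{k})=0$ whenever some component of $\bm{k}^{(m)}$ differs from $(1;1)$. In the remaining case, all components of $\bm{k}$ have the form $(1;\epsilon)$ with $\epsilon\in\mu_m$. Then \eqref{eq:inv} gives
\[
F(\bm{k})=F(\bm{k}^{(m)})=\lambda(I_1(y_1^r))=0.
\]
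This proves the claim.

There are only finitely many indices of weight $w$, and $G=0$ implies $m^w\max|F|\leq\max|F|$. Hence $F=0$, and so $\lambda=0$.
\end{proof}

By \eqref{eq:poly}, the difference between $\hh$ and $\hh'$ is governed by weight one. Put $\ell(c)=-\log(1-c)$ for $c\in\mu_N\setminus\{1\}$, with the principal branch, and $\ell(1)=0$. Then
\[
P(x)=0,\qquad P(y_c)=\ell(\eta/c)-\ell(1/c),
\]
and $\RR_{1,1}$ is spanned by the $P(y_c)$ with $c\neq1,\eta$. Taking $c=\eta^{-j}$ for $1\leq j\leq m-2$, we see that $\ell(\eta),\dots,\ell(\eta^{m-1})$ are congruent to each other modulo $\RR_{1,1}$. Their sum is $-\log m$, so
\begin{equation}\label{eq:kappa}
\ell(\epsilon)\equiv\kappa\coloneqq-\frac{\log m}{m-1}\pmod{\RR_{1,1}}\qquad(\epsilon\in\mu_m\setminus\{1\}).
\end{equation}
Put $L=\ell(\eta^{-1})-\log m$. Modulo $\RR_{1,1}$, we have $L\equiv m\kappa$, $P(y_1)\equiv\kappa$ and $P(y_\eta)\equiv-\kappa$. Therefore \eqref{eq:poly} and Proposition \ref{prop:onto} give
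\begin{equation}\label{eq:gen}
\MZV_{w,r}=\sum_{j\geq0}\RR_{w-j,r-j}(\log m)^j=\sum_{j\geq0}\RR_{w-j,r-j}L^j.
\end{equation}
The next lemma supplies the missing powers of $L$ for poles of order at least two.

\begin{lem}\label{lem:TL}
For $n\geq0$, we have $TL^n\in\mathsf{B}_{n+1,n}$.
\end{lem}

\begin{proof}
Put $Y=\sum_{c\in\mu_m}y_c$ and
\[
v_n=\sum_{j=0}^{n}(-1)^j\,(xY^{n-j})\shuffle y_\eta^j\in\hh_{n+1,n}.
\]
No word of $v_n$ begins with $y_1$. Let $\partial$ be the linear map which deletes a final letter $y_\eta$ and kills the words that do not end with $y_\eta$. It is a derivation for $\shuffle$. We have $\partial x=0$, and $\partial(xY^j)=xY^{j-1}$ and $\partial y_\eta^j=y_\eta^{j-1}$ for $j\geq1$. Hence $\partial v_n=0$, which shows that $v_n\in\hh'$.

By \eqref{eq:rot}, $I_\eta$ and $I_1$ agree on all words in $x$ and $Y$. Thus $P(xY^j)=(I_1^{-1}\star I_1)(xY^j)=0$, and
\[
Z_\eta(xY^j)=P(xY^j)+TI_\eta(Y^j)=T\frac{(-\log m)^j}{j!}.
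\]
Moreover, $Z_\eta(y_\eta^j)=(-\ell(\eta^{-1}))^j/j!$. The binomial theorem now gives $Z_\eta(v_n)=TL^n/n!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Put $\mathsf{D}_{w,r}=\bigoplus_{n\geq0}\MZV_{w-n,r}T^n$. We show by induction on $w$ that
\[
\mathsf{D}_{w,r}=\sum_{j\geq0}\mathsf{B}_{w-j,r-j}L^j.
\]
The right-hand side is contained in the left. By \eqref{eq:gen}, any $f\in\mathsf{D}_{w,r}$ has the same constant term as some element of the right-hand side. The difference lies in $T\mathsf{D}_{w-1,r}$, which is contained in the right-hand side by induction, since $T=Z_\eta(x)\in\mathsf{B}_{1,0}$.

By Lemma \ref{lem:TL}, it follows that
\[
T\mathsf{D}_{w-1,r}=\sum_{j\geq0}\mathsf{B}_{w-1-j,r-j}\,TL^j\subset\mathsf{B}_{w,r}.
\]
Hence $\mathsf{B}_{w,r}=\RR_{w,r}\oplus T\mathsf{D}_{w-1,r}$. In view of \eqref{eq:B}, this proves \eqref{eq:twisted}.

(i) Let $q<m$ be a prime divisor of $m$. In the distribution relation
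\[
\sum_{\epsilon\in\mu_q}\ell(\epsilon\eta)=\ell(\eta^q),
\]
all arguments lie in $\mu_m\setminus\{1\}$. Thus $q\kappa\equiv\kappa$ by \eqref{eq:kappa}, and so $\log m\in\RR_{1,1}$. Now \eqref{eq:gen} gives $\RR_{w,r}=\MZV_{w,r}$.

(ii) Let $m=p$. We have already proved the multiplicativity and, in \eqref{eq:gen}, the formula for $\MZV_{w,r}$.

Extend the $p$-adic absolute value to $\mathbb{Q}(\mu_N)$. Any two distinct roots of unity are at distance at least $p^{-1/(p-1)}=|1-\eta|_p$. By the ultrametric inequality, $|c-1|_p=|c-\eta|_p$ for $c\in\mu_N\setminus\{1,\eta\}$. Hence
\[
\exp P(y_c)=\frac{c-1}{c-\eta}
\]
has $p$-adic absolute value $1$. If $\log p$ belonged to $\RR_{1,1}$, a positive power of $p$ would be a product of integral powers of these numbers, which is impossible.

Finally, we compare different $\eta$ of order $p$. For $a,b\in\mu_p$, let $E_b$ be the character with $E_b(y_b^n)=\kappa^n/n!$ which vanishes on all other words, and put
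\[
Q_{a,b}=(I_a\star E_a)^{-1}\star(I_b\star E_b).
\]
The character $Q_{1,\eta}$ agrees with $P$ on $\hh'$. Its values $\ell(\eta)-\kappa$ at $y_1$ and $\kappa-\ell(\eta^{-1})$ at $y_\eta$ lie in $\RR^{\eta}_{1,1}$. Hence $Q_{1,\eta}(\hh_{w,r})=\RR^{\eta}_{w,r}$ by \eqref{eq:poly}, and the same holds for every $Q_{a,a\eta}$ by \eqref{eq:rot}. Since
\[
Q_{1,\eta^j}=Q_{1,\eta}\star Q_{\eta,\eta^2}\star\dots\star Q_{\eta^{j-1},\eta^j},
\]
we get $\RR^{\eta^j}_{w,r}\subset\RR^{\eta}_{w,r}$ for $0<j<p$. Equality follows by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{thm:depth}}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Let $\xi$ be a primitive $N$-th root of unity. The function $\Psi_1^{\xi}(z)\Psi_1^{1/\xi}(z)=-\Psi_1^{\xi}(z)\Psi_1^{\xi}(-z)$ lies in $\mathcal{F}_1$. It is even, so its principal part at $0$ is $z^{-2}$. Thus it equals $\Psi_2$. Differentiating $s-2$ times, we get
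\[
(s-1)\Psi_s=\sum_{\substack{i+j=s\\ i,j\geq1}}\Psi_i^{\xi}\Psi_j^{1/\xi}.
\]
Let $c\in\MZV_{w,r}$. For each term, $i\geq2$, or $j\geq2$, or $N$ is composite. By Theorem \ref{thm:twisted}, one of $c\Psi_i^{\xi}$ and $c\Psi_j^{1/\xi}$ is therefore a rational combination of multitangent functions of depth at most $r+1$. We multiply it by the remaining monotangent function using the harmonic product, which is valid for the truncated sums. The resulting indices have color $1$, weight $w+s$ and depth at most $r+2$, and they neither begin nor end with $(1;1)$.
\end{proof}

\begin{rem}
The proofs of Theorems \ref{thm:red} and \ref{thm:unit}, and of Theorem \ref{thm:periodic} for $N\geq2$, remain valid when $\mu_N$ is replaced by any non-trivial subgroup of the unit circle. The proof of Proposition \ref{prop:onto} does use that the group is finite.
\end{rem}

\begin{rem}
Some finer questions are not answered here. In Theorem \ref{thm:twisted} (ii), we prove that the space of residues is a proper subspace only in weight one. We have no analogue of Theorem \ref{thm:depth} for $N=1$, or for prime $N$ and $s=2$, and we do not claim that its bound $r+2$ is optimal. Nor do we know a version of Theorem \ref{thm:twisted} with bounded exponents.
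\end{rem}

\end{document}
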